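\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand\d{\,\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title[Consecutive integers and the limit of the sieve]{Prime factors of consecutive integers and the limit of the sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N25 (primary), 11N35, 11N36, 60J80 (secondary)}

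\begin{document}

\begin{abstract}
Tao and Ter\"av\"ainen proved that infinitely many $n$ satisfy $\Omega(n+k)\leq Ck$ for all $k\geq 1$, and Lau improved the bound to $O(\log 2k)$ with an unspecified constant. We prove three results on this problem. Firstly, there are infinitely many $n$, with $n+1$ prime, such that
$$\Omega(n+k)\leq e\log k+\big(e^{1+1/e}-\tfrac32\big)\log\log k+O(\log\log\log k)$$
for all $k\geq 16$, and $\Omega(n+k)\ll1$ for smaller $k \geq 1$. In particular $\tau(n+k)\ll k^{1.885}$. Secondly, for each large $C$ the number of $n\leq x$ obeying the bound of Tao and Ter\"av\"ainen is $x\exp(-(\frac1{4C}+o(1))(\log\log x)^2)$. Thirdly, neither of the two coefficients in the first result can be lowered by any sieve of level $x^{O(1)}$. Erd\H{o}s's conjecture that $e$ can be replaced by $1/\log 2+\eps$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega(n)$ and $\Omega(n)$ count the prime factors of $n$ without and with multiplicity, and let $\tau(n)$ count its divisors, so that
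\begin{equation}\label{tau-bound}
2^{\omega(n)}\leq \tau(n)\leq 2^{\Omega(n)}.
\end{equation}
This paper is about how small these functions can be made at all of the integers $n+1,n+2,\dots$ at once. Our answer involves the function and the constant
\begin{equation}\label{theta-def}
\theta(j)\coloneqq e^{-j/e}(1+j)^{-3/(2e)},\qquad \kappa\coloneqq e^{1+1/e}-\frac32=2.4270\dots.
\end{equation}

\subsection{Heuristic considerations}

We first explain informally where these quantities come from. For a random integer $\bn$ of size $x$, the number of prime factors of $\bn+k$ above $x^{\alpha}$ is roughly Poisson with mean $\log(1/\alpha)$. A sieve should be able to remove the primes up to $x^{\alpha_k}$ from every $\bn+k$ as long as $\sum_k\alpha_k$ is small, which allows $\alpha_k=k^{-1+o(1)}$. For $t>1$, a Poisson variable of mean $\log k$ exceeds $t\log k$ with probability $k^{-I(t)+o(1)}$, where
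\begin{equation}\label{rate}
I(t)\coloneqq t\log t-t+1.
\end{equation}
A union bound over $k$ needs $I(t)>1$, that is, $t>e$.

It is slightly cheaper to inspect the primes in increasing order, and to intervene only when a shift is collecting them too quickly. The cost of holding one shift to $j$ prime factors then turns out to be $\theta(j)$. The power of $1+j$ has the same origin as Bramson's logarithmic correction~\cite{bramson} for branching Brownian motion. The primes below $k$ cannot be avoided, and at best they divide $\bn+k$ as they divide $k$. So a bound $\Omega(n+k)\leq f(k)+O(1)$ should be attainable when $\sum_k\theta(f(k)-\Omega(k))$ converges. Since $e^{\Omega(k)/e}$ has average order $(\log k)^{e^{1/e}-1}$ up to a constant, the threshold is near\footnote{We write $\log_2$ and $\log_3$ for iterated logarithms; see Section~\ref{notation-sec}.} $f(k)=e\log k+\kappa\log_2k$.

\subsection{A bound for all shifts}

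Settling a conjecture of Erd\H{o}s and Straus~\cite{erd74},~\cite[Problem \#248]{bloom}, Tao and Ter\"av\"ainen~\cite[Theorem 1.1]{tt} found a constant $C$ such that infinitely many $n$ satisfy
\begin{equation}\label{tt-bound}
\Omega(n+k)\leq Ck\quad\text{for all }k\geq1.
\end{equation}
Lau~\cite{lau} replaced $Ck$ by $C\log k$ for $k\geq 2$, with $C$ unspecified, and proved the same for $n-k$. Taking $n+k$ to be a power of two shows that Lau's constant is at least $1/\log2=1.442\dots$. Erd\H{o}s asked whether this value is attained, in the two forms
\begin{equation}\label{erdos-conj}
\tau(n+k)\ll k\quad(k\geq1),\qquad\qquad \Omega(n-k)\leq(1+\eps)\frac{\log k}{\log 2}\quad(k_0(\eps)\leq k<n),
\end{equation}
each for infinitely many $n$; see~\cite{erd74},~\cite{erd79},~\cite[Problems \#826, \#679]{bloom}. Our main result, proved in Section~\ref{main-sec}, is the following.

\begin{theorem}[Towards Erd\H{o}s \#679 and \#826]\label{main-thm}
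There are an absolute constant $C$ and infinitely many positive integers $n$ such that $n+1$ is prime and
\begin{equation}\label{main-bound}
\Omega(n+k)\leq e\log|k|+\kappa\log_2|k|+3\log_3|k|+C
\end{equation}
for every non-zero integer $k>-n$. Moreover, these $n$ can be chosen so that, for every $X\geq1$, the stronger bound $\Omega(n+k)\leq\log|k|/\log2$ holds for all but at most $CX^{0.92}$ of these $k$ with $|k|\leq X$.
\end{theorem}

As $e\log2=1.884\dots$, it follows from~\eqref{tau-bound} that $\tau(n+k)\ll|k|^{1.885}$ for all these $k$, and that $\tau(n+k)\leq|k|$ for almost all of them.

As in~\cite{tt} and~\cite{lau}, we draw $n$ at random using a weight of Selberg type, and then sum over $k$ the probability of failure. Those papers use a product of one-dimensional weights, over about $\log_2x$ and $\log^{1/1000}x$ shifts respectively. We need to constrain at least $\log^{1-o(1)}x$ shifts, by conditions that do not factor over the primes. We therefore begin with an ideal set of residue classes to a very large modulus, and cut off its indicator function in frequency. Theorem~\ref{transfer-thm} shows that this changes the exponential moments of the number of prime factors by only a bounded factor, however many shifts are involved, provided that a certain energy is small. The use of such moments to control several shifts at once goes back to Selberg~\cite{selberg} and Heath-Brown~\cite{hb}.

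\subsection{A counting result}

At the end of~\cite[\S2]{tt} it is remarked that~\eqref{tt-bound} holds for at least $x\exp(-c\log_2^2x)$ integers $n\leq x$, and that an upper bound of the same shape, with a different constant, is plausible. In Section~\ref{count-sec} we prove this upper bound and determine the constant.

\begin{theorem}[Counting the solutions to Erd\H{o}s \#248]\label{count-thm}
Let $C$ be a sufficiently large constant. As $x\to\infty$, the number of $n\leq x$ obeying~\eqref{tt-bound} is
$$x\exp\left(-\left(\frac1{4C}+o(1)\right)\log_2^2x\right).$$
The same holds with $\omega$ in place of $\Omega$.
\end{theorem}

\subsection{A limitation result}

Theorem~\ref{main-thm} falls short of~\eqref{erdos-conj}, and we neither prove nor disprove those conjectures. In Section~\ref{limit-sec} we show that no choice of sieve weights can close the gap.

\begin{theorem}[The limit of the sieve]\label{limit-thm}
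Let $A\geq1$, let $K$ be sufficiently large in terms of $A$, and let $x$ be sufficiently large in terms of $A$ and $K$. Then there is a random positive integer $\bn$ with the following properties.
\begin{itemize}
\item[(i)] For every $q\leq x^A$, the residue of $\bn$ modulo $q$ is exactly uniformly distributed.
\item[(ii)] Almost surely there are $k\in[\sqrt K,K]$ and a divisor $d\leq x^{1/A}$ of $\bn+k$ with
$$\omega(d)\geq e\log k+\kappa\log_2k-6\log_3k.$$
\end{itemize}
\end{theorem}

Like Selberg's parity examples~\cite{selberg}, this is a statement about methods rather than about the integers in $(x,2x]$. An argument that uses only the distribution of those integers to moduli up to $x^A$ applies equally to $\bn$, so it cannot exclude the divisors in (ii). Our proof of~\eqref{main-bound} is such an argument, with $A=1$. In this sense~\eqref{main-bound} is the best bound that a sieve can give, for $\omega$ as well as for $\Omega$, up to $O(\log_3|k|)$.

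\subsection{Notation}\label{notation-sec}

The letter $p$ denotes a prime, and $x$ is a parameter tending to infinity. The symbols $O,o,\ll,\gg,\asymp$ have their usual meanings, with absolute implied constants unless we say otherwise. We set $\log_2t\coloneqq\log\max(\log t,e)$ and $\log_3t\coloneqq\log\max(\log_2t,e)$. Random variables are printed in boldface. For a set $\cP$ of primes, $\omega_\cP(n)$ is the number of $p\in\cP$ dividing $n$. The mean value of a periodic function $G$ on $\Z$ is written $\langle G\rangle$, and $\|G\|_r\coloneqq\langle|G|^r\rangle^{1/r}$. We write $d\mid W^\infty$ if every prime factor of $d$ divides $W$. Mertens' estimates are used freely.

\section{A transference estimate}\label{transfer-sec}

Let $\delta\in(0,1/100]$ be an absolute constant, to be fixed in Section~\ref{prime-sec}, and put $R\coloneqq x^{\delta/3}$. In this section we are given
\begin{itemize}
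\item a modulus $W\leq R$ divisible by all primes below $20$, and an integer $b$;
\item a set $\cP$ of primes $p\leq x$ not dividing $W$, with product $P$;
\item a non-empty set $\cG\subset\Z/P\Z$.
\end{itemize}
Let $\Omega^*(n)$ count, with multiplicity, the prime factors of $n$ not dividing $W$, and put
$$\Delta\coloneqq\prod_{p\leq x,\ p\nmid PW}\left(1-\frac1p\right)^{-1}.$$
Let $\bfm$ be uniform on $\cG$. For $p\in\cP$, let $\bfm^{(p)}$ be obtained from $\bfm$ by replacing its residue modulo $p$ with an independent uniform one. We define the \emph{energy} of $\cG$, and assume that it is small:
\begin{equation}\label{energy}
\cE(\cG)\coloneqq\sum_{p\in\cP}\Prob(\bfm^{(p)}\notin\cG)\log p\leq\frac14\log R.
\end{equation}

\subsection{The sieve weight}

Let $F\coloneqq\langle1_\cG\rangle^{-1/2}1_\cG$. Let $M_p$ be the operator that averages over the residue modulo $p$, and let $M_r\coloneqq\prod_{p\mid r}M_p$. We use the Hoeffding decomposition (see~\cite[\S8.3]{odonnell})
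$$F=\sum_{d\mid P}F_d,\qquad F_d\coloneqq M_{P/d}\prod_{p\mid d}(1-M_p)F.$$
The $F_d$ are orthogonal, $F_d$ has period $d$, and
\begin{equation}\label{spectral}
\sum_{d\mid P}\|F_d\|_2^2=1,\qquad \sum_{d\mid P}\|F_d\|_2^2\log d=\sum_{p\in\cP}\langle F\cdot(1-M_p)F\rangle\log p=\cE(\cG).
\end{equation}
Following~\cite{tt}, we truncate with a Gevrey function. Fix $\eta\colon\R\to[0,1]$ in the Gevrey class of order $3/2$, supported on $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Then $\eta(u)=\int_\R\hat\eta(\xi)e^{i\xi u}\d\xi$, where
\begin{equation}\label{decay}
\hat\eta(\xi)\ll\exp(-c|\xi|^{2/3})
\end{equation}
for some $c>0$. Set
\begin{equation}\label{Ftilde}
\tilde F\coloneqq\sum_{d\mid P}\eta\left(\frac{\log d}{\log R}\right)F_d=\int_\R\hat\eta(\xi)\,U_{\xi/\log R}F\d\xi,\qquad U_t\coloneqq\prod_{p\in\cP}\big(p^{it}+(1-p^{it})M_p\big).
\end{equation}
The second equality holds because $U_tF_d=d^{it}F_d$. By~\eqref{energy},~\eqref{spectral} and Markov's inequality, $\sum_{d\leq\sqrt R}\|F_d\|_2^2\geq1/2$. Hence
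\begin{equation}\label{mass}
\tfrac12\leq\|\tilde F\|_2^2\leq1,\qquad\langle F\tilde F\rangle\geq\tfrac12.
\end{equation}
Since $\sum_{a\bmod d}|F_d(a)|\leq d$, the function $\tilde F$ is a linear combination of indicators of residue classes whose coefficients have total size at most $R^2$. So for every residue class $\mathcal A$ and every integer $r\geq 1$,
\begin{equation}\label{level}
\sum_{x<n\leq2x}\tilde F(n)^r1_{\mathcal A}(n)=x\langle\tilde F^r1_{\mathcal A}\rangle+O(R^{2r}).
\end{equation}
We draw $\bn$ from the integers in $(x,2x]$ with probability proportional to $1_{n\equiv b\ (W)}\tilde F(n)^2$. By~\eqref{mass} and~\eqref{level}, the total weight is $\asymp x/W$.

\begin{theorem}[Transference]\label{transfer-thm}
Assume~\eqref{energy}, and let $|k|\leq x/2$.
\begin{itemize}
\item[(i)] Uniformly for $1\leq z\leq3$,
$$\E z^{\Omega^*(\bn+k)}\ll\Delta^2\,\E\prod_{p\in\cP,\ p\mid\bfm+k}\left(z+\frac{200}p\right).$$
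\item[(ii)] If $\Prob(d\mid\bfm+k)\leq2^{\omega(d)}/d$ for all $d\mid P$, then
$$\E(3/2)^{\Omega(\bn+k)}\ll\log^4x\sum_{g\mid(W,b+k)}(5/3)^{\Omega(g)}.$$
\end{itemize}
\end{theorem}

\subsection{Short divisor sums}

\begin{lemma}\label{divisor-lem}
Let $H\geq0$ be multiplicative, and suppose that $h(p)\coloneqq\sum_{i\geq1}H(p^i)p^{1-i}\leq11$ for all $p$. Then
$$\sum_{d\leq x^{0.9}}H(d)\Prob(d\mid\bn+k)\ll\Bigg(\sum_{\substack{d\mid W^\infty\\(d,W)\mid b+k}}\frac{H(d)\,(d,W)}d\Bigg)\prod_{\substack{p\leq x\\p\nmid PW}}\left(1+\frac{h(p)}p\right)\E\prod_{\substack{p\in\cP\\p\mid\bfm+k}}(1+h(p)).$$
\end{lemma}

\begin{proof}
Write $J_d(n)\coloneqq1_{d\mid n+k}$, and for $d\mid P$ put $h(d)\coloneqq\prod_{p\mid d}h(p)$ and $\pi_d\coloneqq\Prob(d\mid\bfm+k)$. Factor a general $d$ as $d_1d_2d_3$ with $d_1\mid W^\infty$, $(d_2,PW)=1$ and $d_3\mid P^\infty$, and let $d'\coloneqq(d_3,P)$. By~\eqref{level} and the Chinese remainder theorem,
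$$\Prob(d\mid\bn+k)\ll1_{(d_1,W)\mid b+k}\frac{(d_1,W)}{d_1}\cdot\frac1{d_2}\cdot\frac{d'}{d_3}\|J_{d'}\tilde F\|_2^2+x^{-0.98}.$$
The last term contributes $o(1)$, because $\sum_{d\leq x^{0.9}}H(d)\leq x^{0.9}\prod_{p\leq x}(1+11/p)$. This is acceptable, as the right-hand side in the lemma is at least $1$. After summing over $d_1$, $d_2$, and the $d_3$ with a given $d'$, it remains to show that
\begin{equation}\label{goal}
\sum_{d\mid P,\ d\leq x}h(d)\|J_d\tilde F\|_2^2\ll\sum_{d\mid P}h(d)\pi_d.
\end{equation}

Let $d\mid P$. The factors of $U_t$ with $p\nmid d$ are unitary and commute with multiplication by $J_d$. Expanding the other factors gives
$$\|J_dU_tF\|_2\leq\sum_{r\mid d}\|J_dM_rF\|_2\prod_{p\mid r}|1-p^{it}|.$$
By Jensen's inequality, $\|J_dM_rF\|_2^2\leq\langle J_dM_r(F^2)\rangle=\langle F^2M_rJ_d\rangle=\pi_{d/r}/r$. Let $\sigma>0$. We apply Cauchy--Schwarz with the weights $\prod_{p\mid r}(\sigma\log p)$, whose sum over $r\mid d$ is at most $d^\sigma$, and obtain
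$$\|J_dU_tF\|_2^2\leq d^\sigma\sum_{r\mid d}\pi_{d/r}\prod_{p\mid r}\beta_p,\qquad\beta_p\coloneqq\frac{|1-p^{it}|^2}{\sigma p\log p}.$$
Using $|1-p^{it}|\leq\min(2,|t|\log p)$ and splitting at $\log p=1/|t|$, we find $\sum_p\beta_p\ll|t|/\sigma$. Therefore
$$\sum_{d\mid P,\ d\leq x}h(d)\|J_dU_tF\|_2^2\leq x^\sigma e^{O(|t|/\sigma)}\sum_{d\mid P}h(d)\pi_d.$$
With $t=\xi/\log R$ and $\sigma=(1+|\xi|)^{1/2}/\log x$, the factor in front is $\exp(O((1+|\xi|)^{1/2}))$. By~\eqref{decay} this is integrable against $|\hat\eta|$. Since $\tilde F^2\ll\int_\R|\hat\eta(\xi)||U_{\xi/\log R}F|^2\d\xi$ pointwise,~\eqref{goal} follows.
\end{proof}

\subsection{Proof of the transference estimate}

We majorize $z^{\Omega(m)}$ by a sum over small divisors, in the manner of Alladi, Erd\H{o}s and Vaaler~\cite{aev}.

For (i), let $H(p)=z-1$ and $H(p^i)=9^i$ $(i\geq2)$ when $p\nmid W$, and let $H$ vanish at the powers of primes dividing $W$. Then $h(p)\leq z-1+200/p$ for $p\nmid W$, as such $p$ exceed $20$. We claim that
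\begin{equation}\label{majorant}
z^{\Omega(m)}\ll\sum_{d\mid m,\ d\leq m^{4/5}}H(d)\qquad\text{if }(m,W)=1.
\end{equation}
Every $m$ is the product of coprime squarefree and squarefull numbers, so it suffices to treat these two cases.

If $m$ is squarefree, form a random divisor $\mathbf d$ by keeping each prime factor independently with probability $1-1/z\leq2/3$. Then $\Prob(\mathbf d=d)=H(d)z^{-\Omega(m)}$, and Markov's inequality for $\log\mathbf d$ gives $\Prob(\mathbf d\leq m^{4/5})\geq1/6$. If $m$ is squarefull, multiply together its $\lfloor\Omega(m)/2\rfloor$ smallest prime factors, counted with multiplicity. After deleting at most one of them we have a squarefull divisor $d\leq m^{1/2}$ with $z^{\Omega(m)}\leq3^{2\Omega(d)+3}=27H(d)$. This proves~\eqref{majorant}. We apply it to the part of $\bn+k$ coprime to $W$, which is at most $3x$, and (i) follows from Lemma~\ref{divisor-lem}.

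For (ii), let $H(d)=(5/3)^{\Omega(d)}$, so that $h(p)=5/3+O(1/p)$ and $h(p)\leq10$. The product $d$ of the $\lfloor4\Omega(m)/5\rfloor$ smallest prime factors of $m$ is at most $m^{4/5}$, and $(3/2)^{\Omega(m)}\ll H(d)$ because $(3/2)^5<(5/3)^4$. So Lemma~\ref{divisor-lem} applies again. Writing $g=(d,W)$ in its first factor and using the hypothesis in its last, we get the bound
$$\ll\sum_{g\mid(W,b+k)}H(g)\prod_{p\leq x}\left(1+\frac{2h(p)}p\right),$$
which gives (ii). \qed

\section{Application to prime factors of consecutive integers}\label{main-sec}

We now prove Theorem~\ref{main-thm}. Let $c_0>0$ be a small absolute constant, and set
$$K\coloneqq\lfloor\log^{80}x\rfloor,\qquad w\coloneqq\lfloor\log^{1/3}x\rfloor,\qquad W\coloneqq\prod_{p\leq w}p^w,\qquad b\coloneqq0,\qquad y\coloneqq x^{c_0}.$$
Let $\cP$ be the set of primes in $(\log^{100}x,y]$. Then $W=x^{o(1)}$ and $\Delta\asymp1/c_0$. We distinguish
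\begin{itemize}
\item \emph{near shifts} $0<|k|\leq K$;
\item \emph{far shifts} $K<|k|\leq x/2$;
\item \emph{very far shifts} $|k|>x/2$.
\end{itemize}
For a near shift we put
$$j_k\coloneqq\lfloor e\log|k|+\kappa\log_2|k|+3\log_3|k|\rfloor-\Omega(|k|).$$
Then $j_1=5$ and $j_k\asymp\log(2|k|)\ll\log_2x$. Let $z_0\coloneqq e^{1/e}=(\kappa+3/2)/e$, which is less than $2$. The classical bound $\sum_{k\leq X}z_0^{\Omega(k)}\ll X\log^{z_0-1}X$ and a dyadic decomposition give
\begin{equation}\label{summable}
\sum_{k\text{ near}}\theta(j_k)\ll\sum_{k\geq1}\frac{z_0^{\Omega(k)}}{k\log^{z_0}(2k)\log_2^{3/e}k}\ll\sum_{i\geq2}\frac1{i\log^{3/e}i}\ll1.
\end{equation}

We will construct a set $\cG\subset\Z/P\Z$ whose uniform element $\bfm$ satisfies the following axioms, with implied constants independent of $c_0$.
\begin{itemize}
\item[(i)] Almost surely, $\omega_\cP(\bfm+1)=0$ and $\omega_\cP(\bfm+k)\leq j_k$ for all near shifts $k$.
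\item[(ii)] For all integers $k$ and all $d\mid P$, one has $\Prob(d\mid\bfm+k)\leq2^{\omega(d)}/d$.
\item[(iii)] For all near shifts $k$,
$$\E3^{\omega_\cP(\bfm+k)-j_k}\ll\theta(j_k),\qquad\E(3/2)^{\omega_\cP(\bfm+k)}\ll\theta(j_k)^{-1/2}.$$
\item[(iv)] One has $\cE(\cG)\ll\log y$.
\end{itemize}

\subsection{Deduction of the theorem from the axioms}

By axiom (iv) we can fix $c_0$ so that~\eqref{energy} holds. Let $\bn$ be the random integer of Section~\ref{transfer-sec}, and consider
$$\mathbf Z\coloneqq\sum_{k\text{ near}}\left(3^{\Omega^*(\bn+k)-j_k}+\frac{(3/2)^{\Omega(\bn+k)}}{|k|^{1.502}}\right)+\sum_{|k|>K,\ k>-\bn}\frac{(3/2)^{\Omega(\bn+k)}}{|k|^{1.1}}.$$
We claim that $\E\mathbf Z\ll1$.

A near shift has $|k|<2^w$. As $W\mid\bn$, this gives
\begin{equation}\label{tiny}
\Omega(\bn+k)\leq\Omega(|k|)+\Omega^*(\bn+k).
\end{equation}
By axiom (i), the terms $200/p$ change the product in Theorem~\ref{transfer-thm}(i) by only a bounded factor. So axiom (iii) yields
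$$\E3^{\Omega^*(\bn+k)-j_k}\ll\theta(j_k),\qquad\E(3/2)^{\Omega(\bn+k)}\ll(3/2)^{\Omega(|k|)}|k|^{0.501}.$$
The near shifts therefore contribute $O(1)$, by~\eqref{summable} and the convergence of $\sum_mz^{\Omega(m)}m^{-s}$ for $1\leq z<2$ and $s>1$. For a far shift we have $\log^4x\leq|k|^{0.05}$, so by axiom (ii) and Theorem~\ref{transfer-thm}(ii) these shifts contribute
$$\ll\sum_{k\geq1}k^{-1.05}\sum_{g\mid k}(5/3)^{\Omega(g)}\ll1.$$
For a very far shift we have $\bn+k\leq5|k|$, so these contribute $\ll\sum_m(3/2)^{\Omega(m)}m^{-1.1}\ll1$. The claim follows.

In the next subsection we show that
\begin{equation}\label{prime-prob}
\Prob(\bn+1\text{ is prime})\gg1
\end{equation}
for an unbounded set of $x$. For such $x$, Markov's inequality gives $n\in(x,2x]$ with $n+1$ prime at which $\mathbf Z\ll1$. For near shifts,~\eqref{main-bound} now follows from~\eqref{tiny}. For the other shifts it follows from $1.1/\log(3/2)<2.713<e$. Finally, if $2^{\Omega(n+k)}>|k|$ then $(3/2)^{\Omega(n+k)}>|k|^{0.584}$. Each such $k$ with $|k|\leq X$ thus contributes at least $X^{-0.918}$ to $\mathbf Z$, which gives the last assertion of the theorem.

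\subsection{Detecting a prime}\label{prime-sec}

We use Gallagher's prime number theorem~\cite[Theorem 7]{gallagher}; see also~\cite[Lemmas 4.1, 4.3]{mv}. There are absolute constants $c_1,c_2>0$ with the following properties. The $L$-functions of the primitive characters of conductor at most $Q$ have between them at most one real zero $\beta>1-c_1/\log Q$. If $\exp(\log^{1/2}x)\leq Q\leq x^{c_2}$, then
\begin{equation}\label{gallagher}
\sum_{1<q\leq Q}\ \sum_{\substack{\chi\bmod q\\ \text{primitive}}}\Big|\sum_{x<p\leq2x}\chi(p)\log p\Big|\ll x\exp\left(-c_2\frac{\log x}{\log Q}\right)+x^\beta,
\end{equation}
where the last term is omitted if $\beta$ does not exist.

As observed by Maier~\cite{maier}, there are arbitrarily large $Q$ for which $\beta$ is absent or at most $1-c_1/(2\log Q)$. Indeed, if this fails for some $Q$, one can increase $Q$ until equality holds. Take $x=Q^{1/\delta}$ for such a $Q$. We now fix $\delta$ so small that the left-hand side of~\eqref{gallagher} is at most $x/2$.

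Let $G(m)\coloneqq W1_{m\equiv1\ (W)}\tilde F(m-1)^2$, and expand $G=\sum_\chi c_\chi\chi$ on $(\Z/PW\Z)^\times$. Only characters of conductor at most $WR^2\leq Q$ occur. Since $G\geq0$, every $|c_\chi|$ is at most the principal coefficient $c_{\chi_0}$. By axiom (i), $F$ is supported on the $n$ with $(n+1,P)=1$. So Cauchy--Schwarz and~\eqref{mass} give
$$c_{\chi_0}=\frac{PW}{\varphi(PW)}\langle\tilde F^21_{(n+1,P)=1}\rangle\geq\frac{PW}{\varphi(PW)}\langle F\tilde F\rangle^2\gg\frac{\log x}\Delta\gg\log x.$$
Consequently $\sum_{x<p\leq2x}G(p)\log p\geq(1/2-o(1))c_{\chi_0}x$, and so $\sum_{x<p\leq2x}G(p)\gg x$. On the other hand $\sum_{x<n\leq2x}G(n+1)\asymp x$. The endpoints are immaterial since $G\leq WR^4$, and~\eqref{prime-prob} follows.

\subsection{The construction, and verification of axioms (i)--(ii)}

For each integer $j\geq0$ we define a family $\cD_j$ of subsets of $\cP$. If $j<20$, let $\cD_j\coloneqq\{\emptyset\}$. If $j\geq20$, put
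$$\lambda\coloneqq e^{-1}j^{3/(2j)},\qquad y_s\coloneqq y^{\exp(-\lambda(j-s))},\qquad a(s)\coloneqq\lfloor3\log(1+\min(s,j-s))\rfloor$$
for $0\leq s\leq j$, and note that
\begin{equation}\label{lambda}
1/e\leq\lambda\leq1/2,\qquad e^{-\lambda j}\asymp\theta(j).
\end{equation}
For $A\subset\cP$ write $S_s(A)\coloneqq|A\cap[1,y_s]|-s$. We let $\cD_j$ consist of the $A$ with
$$S_s(A)\leq a(s)\quad\text{for all }0\leq s\leq j.$$
In both cases $\cD_j$ is closed under taking subsets, and its members have at most $j$ elements. Now put $A_k(m)\coloneqq\{p\in\cP:p\mid m+k\}$ and
$$\cG\coloneqq\{m\in\Z/P\Z:A_k(m)\in\cD_{j_k}\text{ for all near shifts }k\}.$$

Each $p\in\cP$ has $p-2K\geq p/2$ residue classes that are not of the form $-k$ with $k$ near. In particular $\cG$ is non-empty. Axiom (i) is immediate, as $j_1<20$. Given the residues of $\bfm$ at the other primes, its residue modulo $p$ is uniform on a set containing these $p-2K$ classes. This gives axiom (ii).

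\subsection{A ballot estimate}

\begin{lemma}\label{ballot-lem}
Let $k$ be a near shift with $j\coloneqq j_k\geq20$, and let $\bA\coloneqq A_k(\bfm)$. Let $s_0\geq0$ be minimal with $y_{s_0+1}>\log^{100}x$. Then $\E(3/2)^{|\bA|}\ll e^{\lambda j/2}$, and for all integers $s_0\leq s\leq j$ and $h\leq a(s)$,
\begin{equation}\label{ballot}
\Prob(S_s(\bA)=h)\ll e^{-\lambda s}\lambda^h(1+|h|+a(s))^3.
\end{equation}
\end{lemma}

\begin{proof}
We first compare $\bA$ with a Poisson process. Condition on the sets $A_{k'}(\bfm)$ for all near shifts $k'\neq k$. Their union $\mathcal B$ has $O(K\log_2x)$ elements. For $A\in\cD_j$ disjoint from $\mathcal B$, the conditional probability that $\bA=A$ is proportional to $\prod_{p\in A}q_p$, where $q_p\coloneqq1/(p-2K)$. Thus $\bA$ has the law of $\bA'$ conditioned on $\bA'\in\cD_j$, where $\bA'$ contains each $p\in\cP\setminus\mathcal B$ with $p>y_0$ independently with probability $q_p/(1+q_p)$.

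We have $S_{s_0}(\bA')=-s_0$, and the counts $\mathbf X_i\coloneqq|\bA'\cap(y_{i-1},y_i]|$, $s_0<i\leq j$, are independent. The sum of $q_p$ over the primes of $\cP\setminus\mathcal B$ in $(y_{i-1},y_i]$ is $\lambda+O(1/\log_2x)$, except that it may be smaller when $i=s_0+1$. In particular $\E2^{\mathbf X_i}\leq2$, so $2^{S_i(\bA')}$ is a supermartingale starting from a value at most $1$. By the maximal inequality,
$$\Prob(\bA'\in\cD_j)\geq\Prob(S_i(\bA')\leq0\text{ for all }i)\geq1/2.$$
The conditioning therefore costs at most a factor $2$. As $j\ll\log_2x$, we get $\E(3/2)^{|\bA|}\ll e^{\lambda j/2}$. Also, with $p$ running over the same primes as above,
$$\Prob(\mathbf X_i=r)\leq\frac{(\sum_pq_p)^r}{r!\prod_p(1+q_p)}\leq e^{O((1+r)/j)}\,e^{1-\lambda}\lambda^r\cdot\frac{e^{-1}}{r!},$$
with an additional factor $e^\lambda$ when $i=s_0+1$. On the event in~\eqref{ballot}, the counts with $i\leq s$ add up to $s+h\ll j$. Hence
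\begin{equation}\label{tilt}
\Prob(S_s(\bA)=h)\ll e^{(1-\lambda)(s-s_0)}\lambda^{s+h}\,\Pi\leq e^{-s_0/2}e^{-\lambda s}\lambda^h(1+s)^{3/2}\,\Pi.
\end{equation}
Here $\Pi$ is the probability that a random walk with steps $\mathrm{Poisson}(1)-1$, started from $-s_0$ at time $s_0$, is at most $a(i)$ at each time $i\leq s$ and equals $h$ at time $s$. In the second inequality we used $(e\lambda)^s=(j^{s/j})^{3/2}$ and the convexity bound $j^{s/j}\leq1+s$.

It remains to bound $\Pi$. Let $u,u'\geq0$ be integers. The probability that the walk goes from $-u$ to $-u'$ in $N$ steps without exceeding $0$ is
\begin{equation}\label{flat}
\ll(1+u)(1+u')(1+N)^{-3/2}.
\end{equation}
To see this standard bound for $N\geq3$, cut the walk into thirds. A non-degenerate centred walk of finite variance stays at most $u$ above its starting point for $N$ steps with probability $O((1+u)N^{-1/2})$; see~\cite[\S5.1]{lawler}. Apply this to the first third, and to the last third read backwards. The middle third must then have a prescribed sum, which has probability $O(N^{-1/2})$.

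Now suppose that a path counted by $\Pi$ attains its maximum $h'$ at time $i$, so that $-s_0\leq h'\leq a(i)$. Put $v\coloneqq\min(i-s_0,s-i)$ and $T\coloneqq1+s_0+|h|+a(s)$. Since $a(i)\leq a(i')+O(\log(2+|i-i'|))$ for all $i'$, and $a(s_0)\leq3s_0$, we have $|h'|\ll T\log(2+v)$. Applying~\eqref{flat} before and after time $i$, and summing over $h'$ and $i$, we obtain
$$\Pi\ll\frac{T^3}{(1+s-s_0)^{3/2}}\sum_{v\geq0}\frac{\log^3(2+v)}{(1+v)^{3/2}}\ll\frac{T^3(1+s_0)^{3/2}}{(1+s)^{3/2}}.$$
We insert this into~\eqref{tilt}. The factor $e^{-s_0/2}$ absorbs the powers of $1+s_0$, and~\eqref{ballot} follows.
\end{proof}

\subsection{Verification of axioms (iii)--(iv)}

Axiom (iii) is trivial if $j_k<20$. Otherwise its second bound follows from Lemma~\ref{ballot-lem} and~\eqref{lambda}. For the first we take $s=j=j_k$ in~\eqref{ballot}. As $3\lambda\geq3/e>1$,
$$\E3^{|\bA|-j}\ll e^{-\lambda j}\sum_{h\leq0}(3\lambda)^h(1+|h|)^3\ll\theta(j).$$

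For axiom (iv), recall that the $\cD_j$ are closed under taking subsets. So $\bfm^{(p)}$ can leave $\cG$ only if its new residue is $-k$ for a near shift $k$ with $A_k(\bfm)\cup\{p\}\notin\cD_{j_k}$. Thus
$$\cE(\cG)\leq\sum_{k\text{ near}}\sum_{p\in\cP}\frac{\log p}p\,\Prob\big(A_k(\bfm)\cup\{p\}\notin\cD_{j_k}\big).$$
If $j_k<20$, the inner sum is $\ll\log y\ll\theta(j_k)\log y$. If $j=j_k\geq20$, the event requires $S_s(\bA)=a(s)$ for some $s\geq s_0$ with $y_s\geq p$. By~\eqref{ballot}, the inner sum is then
$$\ll\sum_{s=s_0}^je^{-\lambda s}\lambda^{a(s)}(1+a(s))^3\log y_s\leq e^{-\lambda j}\log y\sum_{s=0}^j\frac{(1+a(s))^3}{2^{a(s)}}\ll\theta(j)\log y,$$
since $3\log2>1$. Axiom (iv) now follows from~\eqref{summable}, and Theorem~\ref{main-thm} is proved. \qed

\begin{remark}
The special choice of $x$ was needed only to make $n+1$ prime. The other conclusions of Theorem~\ref{main-thm} hold for some $n\in(x,2x]$ whenever $x$ is large.
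\end{remark}

\section{Application to the counting problem}\label{count-sec}

We next prove Theorem~\ref{count-thm}. It suffices to prove the upper bound for $\omega$ and the lower bound for $\Omega$. Throughout, $x$ is large in terms of $C$ and $L\coloneqq\log_2x$. Let $\mathcal Q$ be the set of primes in $(L^5,x^{1/L^3}]$, so that
$$\Lambda\coloneqq\sum_{p\in\mathcal Q}\frac1p=L+O(\log L).$$
The function~\eqref{rate} has $\int_0^1I(t)\d t=1/4$. Hence for any $K=(1+o(1))L/C$,
\begin{equation}\label{riemann}
L\sum_{k\leq K}I(Ck/L)=\left(\frac1{4C}+o(1)\right)L^2.
\end{equation}

\subsection{The upper bound}

Let $K\coloneqq\lfloor L/C\rfloor$ and $z_k\coloneqq Ck/L$. For $p\in\mathcal Q$ put $g_p(n)\coloneqq\sum_{k\leq K}(1-z_k)1_{p\mid n+k}\in[0,1]$. If $\omega(n+k)\leq Ck$ for all $k\leq K$, then
\begin{equation}\label{chernoff}
\prod_{k\leq K}z_k^{Ck}\leq\prod_{k\leq K}z_k^{\omega_{\mathcal Q}(n+k)}=\prod_{p\in\mathcal Q}(1-g_p(n)).
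\end{equation}
We use Brun's pure sieve, truncating the last product at the even order $N\coloneqq2\lfloor L^3/10\rfloor$. The moduli that occur are at most $x^{1/5}$. By the Bonferroni inequalities, the average of this product over $n\leq x$ is at most
$$\prod_{p\in\mathcal Q}(1-\langle g_p\rangle)+\frac{(K\Lambda)^{N+1}}{(N+1)!}+O(x^{-3/5})\ll\exp\Big(-\Lambda\sum_{k\leq K}(1-z_k)\Big).$$
By~\eqref{chernoff}, the number of $n\leq x$ in question is at most $x\exp(-L\sum_{k\leq K}I(z_k)+O(L\log L))$. Now apply~\eqref{riemann}.

\subsection{The lower bound}

It is enough to count $n\in(x,2x]$. We prescribe most of the prime factors of each $n+k$ and sieve out the rest. Set
$$\eps\coloneqq L^{-1/4},\qquad K\coloneqq\lceil(1+\eps)L/C\rceil,\qquad W_0\coloneqq\prod_{p\leq2K}p^{\lceil5\log L\rceil},\qquad a_k\coloneqq\lfloor C(k-\sqrt k)\rfloor.$$
Let $d_1,\dots,d_K$ be pairwise coprime, with $d_k$ a product of $a_k$ distinct primes of $\mathcal Q$. Put $D\coloneqq d_1\cdots d_K$ and $W\coloneqq W_0D^2$, so that $\Omega(W)\ll L^2$ and $W=x^{o(1)}$. Let $b$ be any of the $\varphi(D)\gg D$ classes modulo $W$ such that $W_0\mid b$ and each prime factor of $d_k$ divides $b+k$ exactly once. If $n\equiv b\pmod W$ and $1\leq k\leq L^3$, then
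\begin{equation}\label{split}
\Omega(n+k)\leq\Omega(k)+a_k1_{k\leq K}+\Omega^*(n+k).
\end{equation}

Let $y\coloneqq x^{c_0}$, and let $\cP$ be the set of primes $p\leq y$ not dividing $W$. Let $\cG$ be the set of $m$ such that $p\nmid m+k$ whenever $1\leq k\leq K$, $p\in\cP$ and $p\leq y^{1/k^2}$. This is a product set, which omits some number $r_p\leq K<p/2$ of classes modulo $p$. Its energy is $\sum_pr_p(\log p)/p\ll\sum_kk^{-2}\log y$. So~\eqref{energy} holds for a small absolute $c_0$, and then $\Delta\ll1$.

Let $\bn$ be the random integer of Section~\ref{transfer-sec}. By Theorem~\ref{transfer-thm},~\eqref{split} and Markov's inequality,
$$\Prob(\Omega(\bn+k)>Ck)\ll\begin{cases}k^83^{\Omega(k)-C\sqrt k},&k\leq K,\\ (1+\eps)^{-Ck}e^{\eps L}\leq e^{-\eps^2L/3},&K<k\leq L^3,\\ (3/2)^{-Ck}e^{O(L^2)},&L^3<k\leq x/2.\end{cases}$$
Here we used part (i) with $z=3$, part (i) with $z=1+\eps$, and part (ii), respectively. For $k>x/2$ the probability is zero. So if $C$ is large enough, $\bn$ obeys~\eqref{tt-bound} with probability at least $1/2$.

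To turn this into a count we bound $\|\tilde F\|_4$. The function $U_tF$ factors over $p\in\cP$. Writing $\rho=r_p/p$, the factor at $p$ has modulus at most $(1-\rho)^{-1/2}$ on the allowed classes, and modulus $(1-\rho)^{1/2}|1-p^{it}|$ on the omitted ones. For $t=\xi/\log R$ we have $\sum_{p\leq x}|1-p^{it}|^4/p\ll\log(2+|\xi|)$, and so
$$\|U_tF\|_4^4\leq\prod_{p\in\cP}\left(1-\frac Kp\right)^{-1}\left(1+\frac Kp|1-p^{it}|^4\right)\leq e^{KL}(2+|\xi|)^{O(K)}.$$
By~\eqref{decay} and~\eqref{Ftilde}, this gives $\|\tilde F\|_4^4\leq e^{KL+O(L\log L)}$. By~\eqref{level} and Cauchy--Schwarz, the class $b$ therefore contains at least $(x/W)e^{-KL-O(L\log L)}$ integers $n\in(x,2x]$ obeying~\eqref{tt-bound}.

We now sum over $b$ and over $(d_1,\dots,d_K)$. Choosing the $O(L^2)$ prime factors of $D$ one at a time shows that $\sum1/D\geq\prod_k(\Lambda-1)^{a_k}/a_k!$. An integer obeying~\eqref{tt-bound} arises from at most
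$$\prod_{k\leq K}\binom{\lfloor Ck\rfloor}{a_k}\leq\prod_{k\leq K}(Ck)^{C\sqrt k+1}=e^{o(L^2)}$$
tuples, and $W_0=e^{O(L\log L)}$. So the number of such integers in $(x,2x]$ is at least
$$xe^{o(L^2)}\prod_{k\leq K}e^{-L}\frac{L^{a_k}}{a_k!}=x\exp\Big(-L\sum_{k\leq K}I(a_k/L)+o(L^2)\Big),$$
by Stirling's formula. Since $a_k/L=Ck/L+o(1)$ uniformly for $k\leq K$, the lower bound follows from~\eqref{riemann}. \qed

\section{A limitation of sieve methods}\label{limit-sec}

Finally we prove Theorem~\ref{limit-thm}. In this section $k$ runs over the integers in $[\sqrt K,K]$, and
$$f(k)\coloneqq e\log k+\kappa\log_2k-6\log_3k.$$
We work in $\Z/Q\Z$, where $Q$ is the least common multiple of the integers up to $x^A$. Set
$$U\coloneqq\lfloor2\log K\rfloor,\qquad B\coloneqq\lfloor\log U\rfloor,\qquad\log y_u\coloneqq2^{-u(1+1/U)}\frac{\log x}{4AB}\quad(0\leq u\leq U).$$
For $1\leq u\leq U$, let $\cP_u$ be the block of primes in $(y_u,y_{u-1}]$. Let $\omega_{\leq K}$ count the distinct prime factors up to $K$. Going through the blocks in increasing order of size, we record how many prime factors $n+k$ still needs:
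$$r_{k,U}(n)\coloneqq\lceil f(k)\rceil-\omega_{\leq K}(n+k),\qquad r_{k,u-1}(n)\coloneqq r_{k,u}(n)-\min(B,\omega_{\cP_u}(n+k)).$$
Let $\mathcal S$ be the set of $n$ with $r_{k,0}(n)\geq1$ for all $k$. We have $\prod_{p\leq K}p\cdot\prod_uy_{u-1}^B\leq x^{1/A}$, so every $n\notin\mathcal S$ has the property in part (ii) of the theorem.

\subsection{Reduction by duality}

Let $\mathcal V$ be the span of the real functions on $\Z/Q\Z$ that have a period $q\leq x^A$. It suffices to show that
\begin{equation}\label{remez}
\langle1_{\mathcal S}|g|\rangle\leq\tfrac12\langle|g|\rangle\quad\text{for all }g\in\mathcal V.
\end{equation}
Indeed,~\eqref{remez} implies that $\langle g\rangle\leq0$ whenever $g\in\mathcal V$ is non-positive outside $\mathcal S$. By Farkas' lemma there is then a non-negative measure supported outside $\mathcal S$ that integrates each $g\in\mathcal V$ to $\langle g\rangle$. This is a probability measure, and we take it as the law of $\bn \in \{1,\dots,Q\}$.

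\subsection{A branching random walk}

Let $\mathbf X$ be Poisson with mean $\log2$. Attach independent copies of $\mathbf X$ to the edges of the rooted binary tree, and consider the largest sum along a path of length $u$ from the root. The theorem of Addario-Berry and Reed~\cite[Theorem 3]{abr} (see also~\cite{mallein}) shows that this maximum, minus $(e\log2)u-\frac32\log u$, is a tight sequence. In their notation the step is $-\mathbf X$, one has $\Lambda(t)=(e^{-t}-1)\log2$, and the equation $t\Lambda'(t)-\Lambda(t)=\log2$ has the solution $t=-1$. So there is an absolute constant $C_1$ such that, for every $u\geq1$, the maximum is at least
$$m_u\coloneqq(e\log2)u-\tfrac32\log u-C_1$$
with probability at least $3/4$.

Let $\mathbf M_u$ be the same maximum with every step capped at $B$, with $\mathbf M_0=0$, and put $q_u(r)\coloneqq\Prob(\mathbf M_u<r)$. This is non-decreasing in $r$, positive for $r\geq1$, and satisfies
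\begin{equation}\label{recursion}
q_u(r)^{1/2}=\E\,q_{u-1}(r-\min(B,\mathbf X)).
\end{equation}

\begin{lemma}\label{brw-lem}
For integers $1\leq r\leq3\log K$ one has $-2^{-U}\log q_U(r)\gg\theta(r)$.
\end{lemma}

\begin{proof}
Let $1\leq u\leq U$. Since $\E e^{\mathbf X}=2^{e-1}$, the expected number of paths of length $u$ with sum at least $m_u$ and with some step exceeding $B$ is at most
$$2^ue^{-m_u}\,u\,2^{(e-1)(u-1)}\,\E e^{\mathbf X}1_{\mathbf X>B}\ll U^{5/2}e^{-3B}\,\E e^{4\mathbf X}\ll U^{-1/2}.$$
Thus $\Prob(\mathbf M_u\geq m_u)\geq1/2$. Take the least $u\geq1$ with $m_u\geq r$. Then $u\leq U$, $2^{-u}\gg\theta(r)$ and $q_u(r)\leq1/2$. By~\eqref{recursion} we have $q_U(r)\leq q_u(r)^{2^{U-u}}$, and the claim follows.
\end{proof}

For $1\leq u\leq U$ define
$$Y_u(n)\coloneqq\prod_k\frac{q_{u-1}(r_{k,u-1}(n))}{q_u(r_{k,u}(n))^{1/2}},\qquad\ell_u(n)\coloneqq\left\lfloor\frac{\log\max(1,Y_u(n))}{4\log U}\right\rfloor,$$
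where $Y_u(n)\coloneqq0$ if some $r_{k,u}(n)\leq0$. One can think of $\ell_u(n)$ as measuring how unusually few primes the block $\cP_u$ has supplied. The next lemma says that the total shortfall at a point of $\mathcal S$ is more than a modulus of size $x^A$ can account for.

\begin{lemma}\label{shortfall-lem}
If $n\in\mathcal S$, then $\prod_uy_u^{\ell_u(n)}>x^A$.
\end{lemma}

\begin{proof}
We have $q_0(r_{k,0}(n))=1$ for all $k$. Let $z_0=e^{1/e}$ as before. By telescoping and Lemma~\ref{brw-lem},
$$\sum_{u=1}^U2^{1-u}\log Y_u(n)=-2^{-U}\sum_k\log q_U(r_{k,U}(n))\gg\sum_k\theta(r_{k,U}(n))\gg\frac{B^{6/e}}{\log^{z_0}K}\sum_k\frac{z_0^{\omega_{\leq K}(n+k)}}k.$$
For any integer $X\in[\sqrt K,K/2]$, and whatever the value of $n$,
$$\sum_{X<k\leq2X}z_0^{\omega_{\leq K}(n+k)}\geq\sum_{d\leq X}\mu^2(d)(z_0-1)^{\omega(d)}\left\lfloor\frac Xd\right\rfloor\gg X\log^{z_0-1}K.$$
Summing over $\gg\log K$ dyadic ranges, we see that the previous display is $\gg B^{6/e}$. Hence $\sum_u2^{-u}\ell_u(n)\gg B^{6/e-1}$. Since $\log y_u\geq2^{-u}(\log x)/(8AB)$, we conclude that
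$$\sum_u\ell_u(n)\log y_u\gg A^{-1}B^{6/e-2}\log x.$$
As $6/e>2$, this exceeds $A\log x$ when $K$ is large.
\end{proof}

\subsection{Resampling a block}

Let $M_p$ now average over the whole $p$-component of $\Z/Q\Z$, and put
$$T_{u,\rho}\coloneqq\prod_{p\in\cP_u}(\rho+(1-\rho)M_p).$$
For $0\leq\rho\leq1$ these are commuting self-adjoint Markov operators. The operator $T_{u,\rho}$ resamples the component at each $p\in\cP_u$ independently with probability $1-\rho$.

\begin{lemma}\label{resample-lem}
Let $J\subset\{1,\dots,U\}$. For $u\in J$, let $l_u\geq1$ be an integer and let $0\leq\rho_u\leq1/(2U)$. Let $E$ be the set of $n$ with $\ell_u(n)=l_u$ for all $u\in J$. Then, pointwise,
$$\Big(\prod_{u\in J}T_{u,\rho_u}\Big)1_E\leq\prod_{u\in J}2U^{-4l_u}.$$
\end{lemma}

\begin{proof}
We first show that $T_{u,\rho}Y_u\leq2$ for $0\leq\rho\leq1/(2U)$. Resampling in $\cP_u$ does not change the $r_{k,u}$. With these fixed, $Y_u$ is a non-increasing function of the counts $\omega_{\cP_u}(n+k)$, and it is bounded in terms of $K$. So it can only increase if we count just the primes that were resampled.

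Each $p\in\cP_u$, independently of the others, is resampled and then divides a given $n+k$ with probability $(1-\rho)/p$, and it can do so for at most one $k$. By the Poisson limit theorem, the resulting vector of counts is within $o(1)$ in total variation of a vector of independent Poisson variables of mean $(1-\rho)(1+1/U)\log2\geq\log2$. Here $K$ is fixed, $x\to\infty$, and the estimate is uniform in $\rho$. By~\eqref{recursion} and monotonicity, $T_{u,\rho}Y_u\leq1+o(1)$.

By Markov's inequality, after resampling in $\cP_u$ we have $\ell_u=l_u$ with probability at most $2U^{-4l_u}$, from any starting point. The function $\ell_u$ does not depend on the blocks $\cP_v$ with $v<u$. The lemma therefore follows by resampling the blocks in decreasing order of $u\in J$.
\end{proof}

\subsection{Conclusion of the argument}

We extrapolate in $\rho$, a familiar device in the study of low-degree functions on product spaces. For $l\geq1$ take the nodes $\rho_i\coloneqq i/(2Ul)$, $0\leq i<l$. By Lagrange interpolation, there are $c_{l,i}$ such that $\phi(1)=\sum_ic_{l,i}\phi(\rho_i)$ for every polynomial $\phi$ of degree less than $l$, and
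\begin{equation}\label{lagrange}
\sum_{i<l}|c_{l,i}|\leq\sum_{i<l}\frac{(2Ul)^{l-1}}{i!\,(l-1-i)!}\leq(4eU)^l\leq U^{2l}.
\end{equation}
Put $V_{u,l}\coloneqq\sum_ic_{l,i}T_{u,\rho_i}$. If $g$ has period $q$ and $\omega_{\cP_u}(q)<l$, then $T_{u,\rho}g$ is a polynomial in $\rho$ of degree less than $l$, and so $V_{u,l}g=T_{u,1}g=g$.

Fix $n\in\mathcal S$ and write $l_u=\ell_u(n)$. By Lemma~\ref{shortfall-lem}, every $q\leq x^A$ has $\omega_{\cP_u}(q)<l_u$ for some $u$. Hence the operator $\prod_{u:\,l_u\geq1}(1-V_{u,l_u})$ annihilates $\mathcal V$. Expanding this product and evaluating at $n$, we find that every $g\in\mathcal V$ obeys the pointwise bound
$$1_{\mathcal S}|g|\leq\sum_{\emptyset\neq J\subset\{1,\dots,U\}}\ \sum_{(l_u)\in\N^J}1_{\ell_u=l_u\ \forall u\in J}\,\Big|\Big(\prod_{u\in J}V_{u,l_u}\Big)g\Big|,$$
where $\N=\{1,2,\dots\}$. We expand each $V_{u,l_u}$, use $|Tg|\leq T|g|$ for Markov operators $T$, and take means. Self-adjointness moves the operators onto the indicator function. By Lemma~\ref{resample-lem} and~\eqref{lagrange},
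$$\langle1_{\mathcal S}|g|\rangle\leq\bigg(\Big(1+2\sum_{l\geq1}U^{-2l}\Big)^U-1\bigg)\langle|g|\rangle\ll\frac{\langle|g|\rangle}U.$$
This gives~\eqref{remez} for large $K$, and completes the proof of Theorem~\ref{limit-thm}. \qed

\end{document}
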